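\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\proof}{\par\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill $\square$\par\smallskip}

\title{\bf\boldmath A short proof of the $q$-Selberg extension\\
of Gasper's $q$-beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}
\maketitle

\begin{abstract}
Ito and Forrester have evaluated an $n$-fold integral of Selberg type which
for $n=1$ is Gasper's most general extension of the Askey--Roy integral.
We give a short, self-contained proof of their formula.
Once the balancing condition is solved for a scaling parameter, four of the
parameters become free, and one rational function identity lets us send them to zero.
A single residue then lowers the dimension by one.
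No interpolation polynomials, infinite series of residues or previously evaluated
sums or integrals are needed.
\end{abstract}

\section{Introduction}
\label{section:1}
Let $q$ be a complex number with $0<|q|<1$. We write
$(u;q)_\infty=\prod_{i\ge0}(1-q^iu)$ and $\theta(u;q)=(u;q)_\infty(q/u;q)_\infty$,
and a list of arguments in either symbol stands for the product over the list.
The two functions obey
\begin{equation}
\label{eq:shift}
(u;q)_\infty=(1-u)(qu;q)_\infty,\qquad \theta(qu;q)=-u^{-1}\theta(u;q).
\end{equation}
By $\mathbb{T}^n_r$ we mean the product of $n$ positively oriented circles $|z_i|=r$, and we put
$$
\mathbb{T}^n=\mathbb{T}^n_1,\qquad
\varpi(z)=\frac{1}{(2\pi\sqrt{-1})^n}\frac{dz_1}{z_1}\cdots\frac{dz_n}{z_n}.
$$

The $q$-beta integral of Askey and Roy \cite{AR} was generalized twice by Gasper
\cite{Ga}; see \cite[(4.11.3), (4.11.4)]{GR}.
Our purpose is to prove, by elementary means, the following
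$n$-dimensional form of the second generalization, due to Ito and Forrester.

\begin{thm}{\rm\cite[Theorem 1.1]{IF}}
\label{thm:IF}
Let $a_1,\ldots,a_6$ and $t$ have modulus less than $1$ and satisfy
$a_1a_2\cdots a_6t^{2n-2}=q$, and let $v\in\mathbb{C}^*$. Then
\begin{equation}
\label{eq:IF}
\begin{split}
&\frac{1}{n!}\int_{\mathbb{T}^n}\prod_{i=1}^n\bigg[(1-z_i^2)
\frac{\theta(t^{n-1}a_1a_2v/z_i,\,vz_i;q)}{\prod_{l=1}^2(a_lz_i,\,a_l/z_i;q)_\infty}
\prod_{k=3}^6\frac{(qz_i/a_k;q)_\infty}{(a_kz_i;q)_\infty}\bigg]\\
&\qquad\times\prod_{1\le j<k\le n}(1-z_jz_k)
\frac{(z_j/z_k,\,z_k/z_j,\,qz_jz_k/t;q)_\infty}{(tz_j/z_k,\,tz_k/z_j,\,tz_jz_k;q)_\infty}
\,\varpi(z)\\[3pt]
&\quad=\prod_{i=1}^n
\frac{(t;q)_\infty\,\theta(t^{i-1}a_1v,\,t^{i-1}a_2v;q)\prod_{3\le j<k\le6}\theta(t^{i-1}a_ja_k;q)}
{(q,t^i;q)_\infty\prod_{1\le j<k\le6}(t^{i-1}a_ja_k;q)_\infty}.
\end{split}
\end{equation}
\end{thm}

We prove it in a form whose parameters are independent.
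From now on $0<|a_1|,|a_2|,|t|<1$ and $v\in\mathbb{C}^*$.
For $b=(b_1,b_2,b_3,b_4)\in\mathbb{C}^4$ we \emph{define}
\begin{equation}
\label{eq:s}
s=q^{-1}t^{2n-2}a_1a_2b_1b_2b_3b_4 .
\end{equation}
The quotients $s/b_k$ and $s/(b_jb_k)$ with $j\ne k$ are monomials in $b$,
and are read as such when a coordinate of $b$ vanishes. Put
\begin{align*}
\phi(z)&=(1-sz^2)\,
\frac{\theta(t^{n-1}a_1a_2v/z,\,vz;q)}{\prod_{l=1}^2(sa_lz,\,a_l/z;q)_\infty}
\prod_{k=1}^4\frac{(qsz/b_k;q)_\infty}{(b_kz;q)_\infty},\\
\psi(y,z)&=(1-syz)\,\frac{(y/z,\,z/y,\,qsyz/t;q)_\infty}{(ty/z,\,tz/y,\,tsyz;q)_\infty},
\end{align*}
and on the set $D=\{b\in\mathbb{C}^4\mid |b_1|,\ldots,|b_4|<1,\ |s|\le1\}$ define
\begin{align*}
J_n(b)&=\frac1{n!}\int_{\mathbb{T}^n}\Psi(z)\,\varpi(z),\qquad
\Psi(z)=\prod_{i=1}^n\phi(z_i)\prod_{1\le j<k\le n}\psi(z_j,z_k),\\
P_n(b)&=\prod_{i=1}^n
\frac{\prod_{1\le j<k\le4}(qt^{1-i}s/(b_jb_k);q)_\infty}
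{(t^{i-1}sa_1a_2;q)_\infty\prod_{k=1}^4(t^{i-1}a_1b_k,\,t^{i-1}a_2b_k;q)_\infty}.
\end{align*}

\begin{thm}
\label{thm:free}
For every $b\in D$,
\begin{equation}
\label{eq:free}
J_n(b)=P_n(b)\prod_{i=1}^n
\frac{(t;q)_\infty\,\theta(t^{i-1}a_1v,\,t^{i-1}a_2v;q)}{(q,t^i;q)_\infty}.
\end{equation}
\end{thm}

Theorem \ref{thm:IF} is the case $b_k=a_{k+2}$, $s=1$, because
$\theta(u;q)/(u;q)_\infty=(q/u;q)_\infty$. Nothing is lost by assuming
$a_1a_2t\ne0$: the balancing condition forces $a_1a_2\ne0$, it forces $t\neq0$ if $n\ge2$,
and \eqref{eq:IF} does not involve $t$ if $n=1$.
With $s=\varepsilon^2$, formula \eqref{eq:free} is the rescaled version
\cite[Corollary 1.3]{IF} of \eqref{eq:IF}.
Putting $b_4=0$ gives the extension \cite[Corollary 1.4]{IF} of Gasper's first formula,
and putting $b_3=b_4=0$ gives the multidimensional Askey--Roy integral of
Tarasov and Varchenko \cite{TV}.

The proof in \cite{IF} has three parts. The dependence on $v$ is found by
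expanding the integral in $n$-fold series of residues. A $q$-difference
equation is then obtained by Aomoto's method, through a chain of $n$ relations
between the fundamental invariants of type $BC$. Finally a limiting integral is
expanded in residues once more, and summed by van Diejen's
Macdonald-type formula \cite{vD}.
Integrals with an additional parameter such as $v$ also occur in the work of van de Bult and
Rains on limits of elliptic integrals; see \cite[Section 4]{BR1} for one
variable and \cite{BR2} for limits of the elliptic Selberg integral.
That approach takes the elliptic evaluation as its input.

Our method is closest to Rains' proof of the elliptic Selberg
integral by difference operators \cite[Section 6]{Ra}, which has a one-variable
forerunner in the treatment of the Askey--Wilson integral by Kalnins and Miller \cite{KM}.
Lemma \ref{lem:sum} below is the case $p=0$ of the identity used by Rains
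(see also \cite{Ro}), and the idea of applying it before and after a shift of
the variables is taken from his proof.
Lowering the dimension by pinching the contour is also a known device; see
\cite[Section 3]{Ra} and Ito and Noumi \cite{IN}.
Those arguments concern integrands invariant under $z_i\to1/z_i$.
What we add is that the shift argument works for $\Psi$, which has no such
invariance, and that in the coordinates \eqref{eq:s} it moves one $b_k$ and
nothing else. The origin $b=0$ is an ordinary point of the integral, so all the $b_k$ can be
removed as in the usual proof of the $q$-binomial theorem.
The parameter $v$ needs no separate treatment, since its theta functions come out
of the residue two at a time. Everything we use is proved below, and even the case $n=1$
is not assumed.

The plan is the following. Section \ref{section:2} deduces
Theorem \ref{thm:free} from a $q$-difference equation, Lemma \ref{lem:rec}.
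Section \ref{section:3} contains the rational function identity, and
Section \ref{section:4} derives the $q$-difference equation from it.

\section{Reduction to $b=0$ and the proof of Theorem \ref{thm:free}}
\label{section:2}
For $b\in D$ and $z\in\mathbb{T}^n$, every infinite product in the denominators of
$\Psi$ and $P_n$ has an argument of modulus less than $1$. Hence $J_n$ and $P_n$ are
continuous on $D$. Both are symmetric in $b_1,\ldots,b_4$, and $D$ is stable under each
substitution $b_k\to qb_k$.

We shall use Cauchy's theorem in the following form.
\begin{itemize}
\item[(C)] Let $I\subset\{1,\ldots,n\}$, and let $G$ be holomorphic near each of the tori
$|z_i|=r$ $(i\in I)$, $|z_j|=1$ $(j\notin I)$, where $r$ runs over an interval.
Then the integral of $G(z)\varpi(z)$ is the same over all these tori.
\end{itemize}
To see this for nonempty $I$, pick $m\in I$, and integrate first over $z_m$ with the ratios
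$z_i/z_m$ $(i\in I)$ and the variables $z_j$ $(j\notin I)$ held fixed.

\begin{lem}
\label{lem:rec}
If $b\in D$ has nonzero coordinates, then
\begin{equation}
\label{eq:rec}
J_n(b)=J_n(qb_1,b_2,b_3,b_4)\prod_{i=1}^n
\frac{\prod_{2\le j<k\le4}\big(1-qt^{1-i}s/(b_jb_k)\big)}
{(1-t^{i-1}sa_1a_2)(1-t^{i-1}a_1b_1)(1-t^{i-1}a_2b_1)}.
\end{equation}
\end{lem}

We postpone the proof to Section \ref{section:4}.
Theorem \ref{thm:free} is the combination of the next two lemmas.

\begin{lem}
\label{lem:reduce}
For every $b\in D$ we have $J_n(b)=P_n(b)J_n(0)$.
\end{lem}
\proof
By continuity we may suppose that all $b_k\ne0$.
The substitution $b_1\to qb_1$ multiplies $s$ by $q$ and fixes $s/(b_1b_k)$, so
\eqref{eq:shift} shows that $P_n$ also satisfies \eqref{eq:rec}.
Applying this equation $N$ times in each of the four coordinates, we get
$J_n(b)=\rho_NJ_n(q^Nb)$ and $P_n(b)=\rho_NP_n(q^Nb)$ with the same factor $\rho_N$.
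Thus
$$J_n(b)P_n(q^Nb)=P_n(b)J_n(q^Nb).$$
Now let $N\to\infty$ and use $P_n(0)=1$.
\qed

\begin{lem}
\label{lem:origin}
We have
\begin{equation}
\label{eq:origin}
J_n(0)=\prod_{i=1}^n
\frac{(t;q)_\infty\,\theta(t^{i-1}a_1v,\,t^{i-1}a_2v;q)}{(q,t^i;q)_\infty}.
\end{equation}
\end{lem}
\proof
Write $K_n(a_1)=J_n(0)$. We use induction on $n$, starting from the empty integral $K_0=1$.
At $b=(\beta,0,0,0)$ the quantities $s$ and $s/b_k$ all vanish, and $\Psi$ becomes
$$
F_n(z;a_1,\beta)=\prod_{i=1}^n
\frac{\theta(t^{n-1}a_1a_2v/z_i,\,vz_i;q)}{(a_1/z_i,\,a_2/z_i,\,\beta z_i;q)_\infty}
\prod_{j\ne k}\frac{(z_j/z_k;q)_\infty}{(tz_j/z_k;q)_\infty}.
$$
Whenever $|a_1|,|a_2|<R$ and $|\beta|<1/R$, we have
\begin{equation}
\label{eq:one}
\frac1{n!}\int_{\mathbb{T}^n_R}F_n(z;a_1,\beta)\,\varpi(z)
=\frac{K_n(a_1)}{\prod_{i=1}^n(t^{i-1}a_1\beta,\,t^{i-1}a_2\beta;q)_\infty}.
\end{equation}
Indeed, for small $\beta$ this follows from (C) and Lemma \ref{lem:reduce}, and both
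sides are holomorphic in the disc $|\beta|<1/R$.
We compare the two sides as $\beta$ approaches the pole $1/a_1$.

Suppose first that $|a_2|<|a_1|$, and fix $r$ with
$\max(|a_2|,|qa_1|,|ta_1|)<r<|a_1|$. Given $\beta$ with $|\beta|<1/|a_1|$, take
$R>|a_1|$ so close to $|a_1|$ that $|\beta|R<1$ and $|t|R<r$.
On the product of the annuli $r\le|z_i|\le R$, the only singularities of $F_n$ are
simple poles along $z_i=a_1$. Shrink all the circles from radius $R$ to radius $r$.
A term in which residues are taken in two variables $z_j,z_k$ is zero, because
$(z_j/z_k;q)_\infty$ vanishes at $z_j=z_k$. The $n$ terms with one residue are equal by
symmetry. Since $t^{n-1}a_1=t^{n-2}(ta_1)$, the left-hand side of \eqref{eq:one} therefore equals
\begin{align*}
&\frac1{n!}\int_{\mathbb{T}^n_r}F_n(z;a_1,\beta)\,\varpi(z)\\
&\quad+\frac{\theta(a_1v,\,t^{n-1}a_2v;q)}{(q,\,a_2/a_1,\,a_1\beta;q)_\infty}\,
\frac1{(n-1)!}\int_{\mathbb{T}^{n-1}_r}F_{n-1}(z;ta_1,t/a_1)
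\prod_{i=1}^{n-1}\frac{(z_i/a_1;q)_\infty}{(\beta z_i;q)_\infty}\,\varpi(z).
\end{align*}
Both integrals here are holomorphic for $|\beta|<1/r$, and so at $\beta=1/a_1$.
At that point the product over $i$ is $1$, and the second integral is given by
\eqref{eq:one} with $(n,a_1,\beta,R)$ replaced by $(n-1,ta_1,t/a_1,r)$.
Multiplying by $(a_1\beta;q)_\infty$ and letting $\beta\to1/a_1$, we obtain
$$
\frac{K_n(a_1)}{(a_2/a_1;q)_\infty\prod_{i=1}^{n-1}(t^i,\,t^ia_2/a_1;q)_\infty}
=\frac{\theta(a_1v,\,t^{n-1}a_2v;q)}{(q,\,a_2/a_1;q)_\infty}\,
\frac{K_{n-1}(ta_1)}{\prod_{i=1}^{n-1}(t^{i+1},\,t^ia_2/a_1;q)_\infty},
$$
that is,
$$
K_n(a_1)=\frac{(t;q)_\infty\,\theta(a_1v,\,t^{n-1}a_2v;q)}{(q,t^n;q)_\infty}\,K_{n-1}(ta_1).
$$
With the induction hypothesis this proves \eqref{eq:origin} for $|a_2|<|a_1|$.
Both sides of \eqref{eq:origin} are symmetric and continuous in $a_1,a_2$, so it holds in general.
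\qed

\section{A sum over inversions}
\label{section:3}
In this section $s,t,c_1,c_2,c_3$ are arbitrary nonzero numbers.
With $u=t^{n-1}c_1c_2c_3/s^2$, put
$$
H(x;s,t;c_1,c_2,c_3)=\prod_{i=1}^n
\frac{(1-c_1x_i)(1-c_2x_i)(1-c_3x_i)(1-u/x_i)}{1-sx_i^2}
\prod_{1\le j<k\le n}\frac{1-tsx_jx_k}{1-sx_jx_k}.
$$
For $I\subset\{1,\ldots,n\}$, let $\sigma_{I,s}z$ be the point obtained from $z$ on replacing
$z_i$ by $1/(sz_i)$ for all $i\in I$.

\begin{lem}
\label{lem:sum}
As rational functions of $z$,
\begin{equation}
\label{eq:sum}
\sum_{I\subset\{1,\ldots,n\}}H(\sigma_{I,s}z;s,t;c_1,c_2,c_3)
=\prod_{i=1}^n\prod_{1\le j<k\le3}(1-t^{i-1}c_jc_k/s).
\end{equation}
\end{lem}
\proof
The substitution $z_i\to z_i/\sqrt s$, $c_k\to c_k\sqrt s$ reduces us to $s=1$.
Both sides are then polynomials in $t$ and the $c_k$, so we may take these to be generic.
The sum $S(z)$ on the left is invariant under permutations and inversions of the $z_i$. Its product with
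$$\delta(z)=\prod_{i}(z_i-z_i^{-1})\prod_{j<k}(z_j+z_j^{-1}-z_k-z_k^{-1})$$
is a Laurent polynomial that changes sign under each transposition and each inversion.
This product vanishes where $z_i=\pm1$ or $z_j=z_k^{\pm1}$, so it is divisible by $\delta$.
Hence $S$ is a Laurent polynomial.

Let $z_1\to\infty$. The factors of $H(x)$ that contain $x_1$ multiply to $uz_1+O(1)$ if $x_1=z_1$,
and to $-uz_1+O(1)$ if $x_1=1/z_1$. Pairing the terms that differ only in this choice,
we see that $S$ stays bounded. Being invariant under $z_1\to1/z_1$, it does not depend on
$z_1$, and by symmetry it is constant.

Now put $z_i=t^{i-1}c_1$. If $I$ has least element $m$, its term contains the vanishing factor
$1-c_1/z_1$ (for $m=1$) or $1-tz_{m-1}/z_m$ (for $m>1$). Only $I=\emptyset$ remains, and
$$
S=\prod_{k=1}^n\bigg[(1-t^{k-1}c_1c_2)(1-t^{k-1}c_1c_3)(1-t^{n-k}c_2c_3)\,
\frac{1-t^{k-1}c_1^2}{1-t^{2k-2}c_1^2}
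\prod_{j=1}^{k-1}\frac{1-t^{j+k-1}c_1^2}{1-t^{j+k-2}c_1^2}\bigg].
$$
The product over $j$ telescopes and cancels the fraction before it.
\qed

\section{The shift $b_1\to qb_1$ and the proof of Lemma \ref{lem:rec}}
\label{section:4}
Let $b\in D$ have nonzero coordinates, and let $s$ again be given by \eqref{eq:s}.
A prime on $\phi$, $\psi$ or $\Psi$ indicates the substitution $b_1\to qb_1$, under which $s\to qs$.
We use two instances of $H$:
$$
A(x)=H(x;s,t;sa_1,sa_2,b_1),\qquad
B(x)=H(x;qs,t^{-1};qs/b_2,qs/b_3,qs/b_4).
$$
By \eqref{eq:s} both have $u=t^{n-1}a_1a_2b_1$. Consequently
\begin{equation}
\label{eq:A/B}
\frac{A(x)}{B(x)}=\prod_{i=1}^ng(x_i)\prod_{1\le j<k\le n}h(sx_jx_k),
\end{equation}
where
$$
g(\xi)=\frac{1-qs\xi^2}{1-s\xi^2}\,
\frac{(1-sa_1\xi)(1-sa_2\xi)(1-b_1\xi)}{\prod_{k=2}^4(1-qs\xi/b_k)},\qquad
h(\xi)=\frac{(1-q\xi)(1-t\xi)}{(1-\xi)(1-q\xi/t)}.
$$

\begin{lem}
\label{lem:parts}
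For every $I\subset\{1,\ldots,n\}$,
\begin{equation}
\label{eq:parts}
\int_{\mathbb{T}^n}A(\sigma_{I,s}z)\Psi(z)\,\varpi(z)
=\int_{\mathbb{T}^n}B(\sigma_{I,qs}w)\Psi'(w)\,\varpi(w),
\end{equation}
both integrands being holomorphic near $\mathbb{T}^n$.
\end{lem}
\proof
Put $w_i=z_i/q$ for $i\in I$ and $w_i=z_i$ otherwise. Then
$\sigma_{I,s}z$ and $\sigma_{I,qs}w$ are the same point, which we call $x$.
We first show that the two integrands are equal.
From \eqref{eq:shift} and \eqref{eq:s} we find, for scalar $y$ and $z$,
\begin{align*}
\frac{\phi'(z)}{\phi(z)}&=g(z),\qquad\qquad \frac{\psi'(y,z)}{\psi(y,z)}=h(syz),\\
\frac{\phi'(z/q)}{\phi(z)}
&=\frac{1-sz^2/q}{1-sz^2}\,
\frac{(z-a_1)(z-a_2)(1-sz/b_1)}{qt^{n-1}a_1a_2\prod_{k=2}^4(1-b_kz/q)}
=t^{n-1}g\Big(\frac1{sz}\Big),\\
\frac{\psi'(y,z/q)}{\psi(y,z)}
&=\frac{(1-ty/z)(1-z/(qy))}{(1-y/z)(1-tz/(qy))}=t^{-1}h\Big(\frac yz\Big),\\
\frac{\psi'(y/q,z/q)}{\psi(y,z)}
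&=\frac{(1-syz/q)(1-syz/t)}{(1-syz)(1-tsyz/q)}=t^{-2}h\Big(\frac1{syz}\Big).
\end{align*}
In the second line the theta functions contribute $z^2/(qt^{n-1}a_1a_2)$, which is free of $v$.
When these ratios are multiplied to form $\Psi'(w)/\Psi(z)$, each $i\in I$ brings
$t^{n-1}$ from $\phi$, and $t^{-1}$ from each of the $n-1$ pairs containing $i$.
So the powers of $t$ cancel, and what is left is \eqref{eq:A/B}. Hence
$$A(x)\Psi(z)=B(x)\Psi'(w).$$

By (C), it now suffices to show that $A(x)\Psi(z)$ is holomorphic near the tori
$$|z_i|=r\quad(i\in I),\qquad |z_j|=1\quad(j\notin I),\qquad |q|\le r\le1.$$
Up to a monomial, the denominator $1-sx_i^2$ of $A(x)$ is $1-sz_i^2$, and the denominator
$1-sx_jx_k$ is $1-sz_jz_k$ or $1-z_j/z_k$. These cancel against the numerators of
$\phi(z_i)$ and $\psi(z_j,z_k)$ respectively.
On these tori the infinite products in the denominator of $\Psi$ have arguments of modulus
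less than $1$, with the possible exception of
$$(a_1/z_i;q)_\infty,\quad(a_2/z_i;q)_\infty,\quad(tz_j/z_i;q)_\infty
\qquad(i\in I,\ j\notin I).$$
The first factors of these products are $1-sa_1x_i$, $1-sa_2x_i$ and $1-tsx_ix_j$, which cancel
against the numerator of $A(x)$. The remaining factors do not vanish, as $|q/z_i|\le1$.
\qed

\medskip
\noindent{\em Proof of Lemma \ref{lem:rec}.}
Sum \eqref{eq:parts} over $I$ and apply Lemma \ref{lem:sum} on each side. This gives
\begin{align*}
&J_n(b)\prod_{i=1}^n(1-t^{i-1}sa_1a_2)(1-t^{i-1}a_1b_1)(1-t^{i-1}a_2b_1)\\
&\qquad=J_n(qb_1,b_2,b_3,b_4)\prod_{i=1}^n\prod_{2\le j<k\le4}
\Big(1-\frac{qt^{1-i}s}{b_jb_k}\Big).
\end{align*}
The product on the left is nonzero on $D$, so \eqref{eq:rec} follows.
This completes the proof of Theorems \ref{thm:free} and \ref{thm:IF}.
\qed

\end{document}
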